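# Backflow and Critical Velocity in a Trapped Mixture of Bose and Fermi Superfluids

Claude

*Autonomous unpublished manuscript*

A Bose-Einstein condensate can oscillate inside a Fermi superfluid almost without friction. This motion has been described by a sum-rule model of two coupled oscillators and by a critical velocity adapted from uniform systems, but neither description resolves the flow inside the clouds. Here we treat both problems in three-dimensional hydrodynamics, to all orders in the back-action of the bosons on the fermions. For a small condensate we obtain the exact leading shifts of both dipole frequencies. They contain an added mass, absent from the sum rule, that can increase a shift up to fivefold. For counterflow in a harmonic guide we find the exact velocity at which short waves become unstable, and we bound the growth rates below it. For the lithium mixture this velocity is set at the surface of the condensate and is 0.42 times the Fermi velocity.

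Double superfluidity of bosons and fermions was first observed by Ferrier-Barbut *et al.* with $^6$Li and $^7$Li [1], and later with other species [2,3]. The shift of the condensate's dipole frequency was explained in [1] by

$$\frac{\omega_b-\tilde\omega_b}{\omega_b}\simeq\frac g2\left(\frac{dn_f}{d\mu_f}\right)_{r=0},\tag{1}$$

where $g$ is the Bose-Fermi coupling constant. This formula, like its analogue for two condensates [4], neglects the hole that the bosons dig in the Fermi gas. It has since been recovered from weak-coupling hydrodynamics [5], and the underlying sum rule has been compared with Gross-Pitaevskii simulations [5,6]. For a condensate in a normal Fermi gas, Jee and Mueller used Archimedes' principle and postulated that the excess fermions travel with the bosons [7].

The origin of the critical velocity was left open in [1]. In a uniform, weakly coupled mixture the threshold is the sum of the two sound velocities [8,9], and its dependence on the coupling is also known [10,11]. For elongated traps these results have been applied to radially averaged sound velocities, giving $\bar c_f+\bar c_b$ [11,12]. That reduction covers only waves longer than the width of the cloud. Resonances between trap modes have been studied perturbatively and numerically [5].

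Here we keep both the back-action and the full spatial structure. Our results are exact statements about linearized zero-temperature hydrodynamics in the local density approximation. The proofs are in the supplementary material.

The fermions feel a harmonic potential $V$ of any anisotropy, and the bosons feel $\kappa V$, with $\kappa\simeq1$ for lithium. The Fermi gas has equation of state $n(h)$ and compressibility $\chi=dn/dh$. Its local chemical potential is $h=\mu-V-gn_b$. The condensate, with coupling constant $g_b$, fills a region $B=\{V<V_B\}$, and its density vanishes continuously at the surface. We assume that the mixture is miscible: on $B$, surface included, $h>0$ and

$$\lambda=g^2\chi/g_b<1 .$$

We first consider oscillations along any principal axis $z$. Species $\alpha=b,f$ has total mass $M_\alpha=N_\alpha m_\alpha$ and trap frequency $\omega_\alpha$. At any coupling and any ratio of atom numbers, the internal motion can be eliminated exactly. The centers of mass then obey

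$$M_b(\omega_b^2-\omega^2)z_b=\Pi(\omega)\,(z_b-z_f)=-M_f(\omega_f^2-\omega^2)z_f .\tag{2}$$

The model of [1] amounts to replacing $\Pi(\omega)$ by its static value.

To evaluate $\Pi$ we take the *small-condensate limit* $\varepsilon=V_B/\mu=(R_b/R_f)^2\to0$, where $R_\alpha$ are the cloud radii. We keep the hole at finite depth by fixing $G=g_b/g^2$ and $A=\kappa V_B/g$, together with $\mu$, $\kappa$ and the trap shape. Then $g\chi\propto\varepsilon$ and $N_b/N_f\propto\varepsilon^{1/2}$, so the usual conditions for Eq. 1 are met. With $s^2=V/V_B$, the potential $gn_b$ tends to the solution $W(s)$ of

$$GW+n(\mu-W)-n(\mu)=A(1-s^2),\qquad W(1)=0,\tag{3}$$

which we also assume miscible. Set $W=0$ outside $B$ and define $n_0=n(\mu)$, $n_\infty=n(\mu-W)$ and the hole profile $D=n_0-n_\infty$. Two numbers characterize the hole:

$$N_h=\int D\,d^3r,\qquad N_a=\max_u\int\left(2D\,\partial_zu-n_\infty|\nabla u|^2\right)d^3r .\tag{4}$$

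The first counts the displaced fermions. The second gives the added mass $m_fN_a$ of the potential flow around and through the moving hole.

We call *internal frequencies* those of the $z$-odd modes, other than rigid translation, of the two limiting clouds taken separately. In units of $\omega_f$ they form a fixed discrete set.

**Result 1.** *Let $\omega/\omega_f$ lie in a compact set of positive values that contains no internal frequency. Then, uniformly on this set,*

$$\Pi(\omega)=m_f\left(\omega_f^2N_h+\omega^2N_a\right)+O(\varepsilon)\,m_f\omega_f^2n_0|B| .\tag{5}$$

*If $\omega_b\ne\omega_f$ and neither is an internal frequency, the dipole frequencies satisfy*

$$\frac{\omega_b-\tilde\omega_b}{\omega_b}=\frac{N_h+(\omega_b/\omega_f)^2N_a}{2\kappa N_b}+O(\varepsilon^2),\qquad 
\frac{\omega_f-\tilde\omega_f}{\omega_f}=\frac{N_h+N_a}{2N_f}+O(\varepsilon^{5/2}).\tag{6}$$

The leading terms in Eq. 6 are of order $\varepsilon$ and $\varepsilon^{3/2}$. As for a single polaron [13], both the restoring force and the inertia are renormalized. The sum rule gives only $N_h$, even when it is evaluated with the exact static susceptibility. The added mass enters at the same order, and it is positive for either sign of $g$.

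Both numbers are easy to evaluate. Equation 3 gives $s$ explicitly as a function of $W$, and integration over level sets gives

$$\frac{N_h}{N_b}=g\,\frac{\int_0^{W(0)}\chi(\mu-W)\,s^3\,dW}{\int_0^{W(0)}s^3\,dW}\tag{7}$$

to leading order in $\varepsilon$. Let $L$ be the depolarization factor of the ellipsoid $B$ along $z$. It equals $1/3$ for a sphere and tends to $0$ along a cigar, $1/2$ across a cigar and $1$ across a pancake. Then $N_a$ lies between the two values of

$$\mathcal N(n_r)=\int\frac{L\,D^2}{(1-L)\,n_r+L\,n_\infty}\,d^3r\tag{8}$$

obtained for $n_r=n_0$ and $n_r=n_\infty(0)$. The bounds coincide for $L\to0$, for $L\to1$, and to leading order for a shallow hole.

For $n\propto h^\nu$ and a small relative depth $d=D(0)/n_0$, the hole is nearly parabolic and the bosonic shift in Eq. 6 becomes

$$\frac{g\chi(\mu)}{2\kappa}\left[1+\frac{2d}{7}\left(2L\frac{\omega_b^2}{\omega_f^2}-1+\frac1\nu\right)+O(d^2)\right].\tag{9}$$

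In [1], $d\simeq0.1$, $\nu=3/2$ and $L\simeq0$. Back-action then changes the shift by only 1%, which explains why it could be ignored there.

A deep hole behaves differently. For a gas of dimers ($\nu=1$) we have $D=dn_0(1-s^2)$ and $N_h=g\chi N_b$ at every depth, so the sum rule always returns the weak-coupling shift. But across a pancake, as $d\to1$,

$$\frac{N_a}{N_h}\to\frac{\int_0^1(1-s^2)^2\,ds}{\int_0^1s^2(1-s^2)\,ds}=4 .$$

The fermionic shift then approaches five times the sum-rule value. The bosonic shift is multiplied by $1+4\omega_b^2/\omega_f^2$, which is 4.4 for lithium.

We now turn to the critical velocity. Consider a guide $V(\rho)$, uniform along $z$, in which the fermions flow at velocity $v$ through a condensate at rest, with $g\neq0$. The local sound velocities are given by $m_bc_b^2=g_bn_b$ and $m_fc_f^2=n_f/\chi$. Define

$$v_*(\rho)=\max_{0\le U\le c_b\sqrt{1-\lambda}}\left[U+c_f\sqrt{1-\frac{\lambda c_b^2}{c_b^2-U^2}}\,\right],\qquad v_c=\inf_Bv_*,\qquad v_0=\inf_B c_f\sqrt{1-\lambda}.\tag{10}$$

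The quantity $v_*$ is the known threshold of a uniform mixture [10,11], evaluated at the local densities. Let $E$ be the acoustic energy of a perturbation and $q$ its axial wave number. Below, $C$ and $\beta$ denote positive constants independent of the perturbation.

**Result 2.**

*(i) If $v<v_c$, every perturbation obeys $E(t)\le Ce^{Ct}E(0)$, whatever its wavelength.*

*(ii) If $v>v_c$, no such bound holds. For every large $q$, some perturbation has its energy multiplied by at least $\beta q$ within a time $O(q^{-1}\ln q)$.*

*(iii) If $v<v_0$, every normal mode has a growth rate $\Gamma\le Ce^{-\beta|q|}$.*

*(iv) In the small-condensate limit, $v_0$ and $v_c$ tend to the same value. At any fixed $v$ below it, the largest growth rate over all modes and all $q$ is $O(\varepsilon^{1/4}\ln^2\varepsilon)$ in units of the radial trap frequency.*

Strict stability below $v_c$ is not claimed, because the Fermi cloud carries slow surface waves [14] and long waves can be unstable near $\bar c_f+\bar c_b$ [11]. Parts (iii) and (iv) bound all such instabilities, and show that their rates vanish as the condensate shrinks. For a very small condensate with weak back-action at unitarity, $v_c$ exceeds $\bar c_f+\bar c_b$ by a factor approaching $\sqrt{5/3}$.

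The threshold often has a closed form. If $n\propto h^\nu$, $\kappa g\le g_b$ and $\lambda\le1/\nu$ in $B$, both infima in Eq. 10 are reached at the surface of the condensate. For any condensate size,

$$v_c=v_0=\sqrt{\frac{\mu-V_B}{\nu m_f}\left(1-\frac{g^2\chi(\mu-V_B)}{g_b}\right)} .\tag{11}$$

The expression $c_f\sqrt{1-\lambda}$ appears in [11] as the uniform result for $c_b\to0$. In the guide it is exact even when $c_b$ is large on the axis, because $c_b$ vanishes at the surface.

The parameters of [1] meet these conditions and give $v_c\simeq0.42\,v_F$, where $v_F$ is the Fermi velocity. The measured value is $0.42^{+0.05}_{-0.11}\,v_F$. The error bar does not exclude $\bar c_f+\bar c_b\simeq0.47\,v_F$, but the two predictions can be separated: adding bosons at fixed $\mu$ raises $\bar c_b$ and lowers Eq. 11.

This comparison has limits. The measured flow is oscillatory, and the condensate of [1] is only marginally in the radial Thomas-Fermi regime. Our model also omits pair breaking and temperature, and it does not explain the low threshold found on the molecular side of the resonance [12]. Larger condensates would test Eq. 11 more sharply, and dipole measurements along different axes of one trap would isolate the added mass.

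## References

1. I. Ferrier-Barbut *et al.*, Science **345**, 1035 (2014).
2. R. Roy, A. Green, R. Bowler, S. Gupta, Phys. Rev. Lett. **118**, 055301 (2017).
3. Y.-P. Wu *et al.*, arXiv:1705.04496.
4. A. Sartori, A. Recati, arXiv:1305.2094.
5. S. Laurent, P. Parnaudeau, F. Chevy, I. Danaila, arXiv:1904.07040.
6. C. Fort, M. Modugno, arXiv:2208.03159.
7. K. Y. Jee, E. Mueller, arXiv:2008.04083.
8. Y. Castin, I. Ferrier-Barbut, C. Salomon, C. R. Physique **16**, 241 (2015).
9. W. Zheng, H. Zhai, Phys. Rev. Lett. **113**, 265304 (2014).
10. C. K. Law, C. M. Chan, P. T. Leung, M.-C. Chu, Phys. Rev. A **63**, 063612 (2001).
11. M. Abad, A. Recati, S. Stringari, F. Chevy, Eur. Phys. J. D **69**, 126 (2015).
12. M. Delehaye *et al.*, Phys. Rev. Lett. **115**, 265303 (2015).
13. C. Lobo, A. Recati, S. Giorgini, S. Stringari, Phys. Rev. Lett. **97**, 200403 (2006).
14. P. O. Fedichev, G. V. Shlyapnikov, Phys. Rev. A **63**, 045601 (2001); L. Y. Kravchenko, D. V. Fil, arXiv:0807.0726.
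15. S. Stringari, Phys. Rev. Lett. **77**, 2360 (1996); H. Heiselberg, Phys. Rev. Lett. **93**, 040402 (2004).
16. Z. Hashin, S. Shtrikman, J. Appl. Phys. **33**, 3125 (1962); J. R. Willis, J. Mech. Phys. Solids **25**, 185 (1977).
17. P. D. Lax, Duke Math. J. **24**, 627 (1957).
18. S. Agmon, *Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations* (Princeton, 1982).

---

# Supplementary material

**Linearized hydrodynamics**

We take $n(h)$ smooth with $\chi>0$ for $h>0$. Near $h=0$ we assume that $n$ and $\chi$ are comparable to $h^\nu$ and $h^{\nu-1}$ for some $\nu\ge1$. Equilibrium requires $n_f=n(h)$, and that $g_bn_b+gn_f+\kappa V$ be constant in $B$. Uniform axial velocities $v_\alpha$ in a guide do not change these profiles.

Write the velocity perturbations as $\nabla\theta_\alpha/m_\alpha$. The equations of motion are

$$(\partial_t+v_\alpha\partial_z)\,\delta n_\alpha=-\frac{\nabla\cdot(n_\alpha\nabla\theta_\alpha)}{m_\alpha},\qquad(\partial_t+v_\alpha\partial_z)\,\theta_\alpha=-(H\delta n)_\alpha ,\tag{S1}$$

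with $H_{bb}=g_b$, $H_{bf}=g$ and $H_{ff}=1/\chi$. In $B$ the inverse matrix $P=H^{-1}$ has entries

$$P_{bb}=\frac1{g_b(1-\lambda)},\qquad P_{bf}=-\frac{g\chi}{g_b(1-\lambda)},\qquad P_{ff}=\frac{\chi}{1-\lambda}.$$

Outside $B$ only $P_{ff}=\chi$ remains. As usual, (S1) is understood in the weak sense on perturbations of finite energy

$$E=\int e,\qquad e=\sum_\alpha\frac{n_\alpha|\nabla\theta_\alpha|^2}{2m_\alpha}+\frac12\,\delta n\cdot H\delta n .$$

We use the positive forms

$$T(\eta,\theta)=\sum_\alpha\int\frac{n_\alpha}{m_\alpha}\nabla\bar\eta_\alpha\cdot\nabla\theta_\alpha,\qquad Q(\eta,\theta)=\int\bar\eta\cdot P\theta,$$

and abbreviate $T(\theta,\theta)$ and $Q(\theta,\theta)$ to $T(\theta)$ and $Q(\theta)$. For clouds at rest, the modes solve $T(\eta,\theta)=\omega^2Q(\eta,\theta)$ for all $\eta$.

**Exact coupled-oscillator equations**

We work with real functions odd in $z$, on which $T$ is a scalar product. Put $k_\alpha=m_\alpha\omega_\alpha^2$, $K_\alpha=N_\alpha k_\alpha$, $e_b=(k_bz,0)$ and $e_f=(0,k_fz)$. Differentiating the equilibrium conditions gives $\partial_z(n_b,n_f)=-P(e_b+e_f)$. Hence

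$$Q(e_b+e_f,\eta)=\sum_\alpha\int n_\alpha\partial_z\eta_\alpha .\tag{S2}$$

Let $\mathcal H'$ be the $T$-orthogonal complement of $e_b$ and $e_f$. It consists of the flows in which each species has zero momentum. Define

$$\varrho=k_bzP_{bf},\qquad I=-Q(e_b,e_f)=-k_f\int z\varrho .$$

By (S2), $Q(e_\alpha)=K_\alpha+I$. For $\psi\in\mathcal H'$, (S2) also gives $\ell(\psi)\equiv Q(e_b,\psi)=-Q(e_f,\psi)$. Using the first expression for $\psi_f$ and the second for $\psi_b$,

$$\ell(\psi)=\int_B\varrho\,(\psi_f-\psi_b/\kappa).\tag{S3}$$

For $\theta=a_be_b+a_fe_f+\psi$ we therefore have

$$T(\theta)=\sum_\alpha K_\alpha\omega_\alpha^2a_\alpha^2+T(\psi),$$

$$Q(\theta)=\sum_\alpha K_\alpha a_\alpha^2+I(a_b-a_f)^2+2(a_b-a_f)\ell(\psi)+Q(\psi).$$

On $\mathcal H'$ define $\psi^0$ and $\mathcal G$ by $\ell=T(\psi^0,\cdot)$ and $Q=T(\cdot,\mathcal G\,\cdot)$. Stationarity of $T-\omega^2Q$ in $\psi$ gives $\psi=\omega^2(a_b-a_f)(1-\omega^2\mathcal G)^{-1}\psi^0$ whenever the inverse exists. Stationarity in $a_\alpha$ then gives

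$$K_b(\omega_b^2-\omega^2)a_b=\omega^2F=-K_f(\omega_f^2-\omega^2)a_f,\qquad F=\Sigma\,(a_b-a_f),$$

$$\Sigma=I+\omega^2\,T\!\left(\psi^0,(1-\omega^2\mathcal G)^{-1}\psi^0\right).\tag{S4}$$

The center-of-mass velocities are $a_\alpha\omega_\alpha^2$. Up to a common factor, the displacements are thus $z_\alpha=a_\alpha\omega_\alpha^2/\omega^2$. It follows that $a_b=z_b-F/K_b$ and $a_f=z_f+F/K_f$. This proves Eq. 2, away from the poles, with

$$\Pi=\frac{\Sigma}{1+\Sigma/K_b+\Sigma/K_f}.\tag{S5}$$

The sum-rule ratio of [1] is $T/Q$ restricted to $\psi=0$, so it replaces $\Sigma$ by $I$.

**Small-condensate limit**

We choose the unit of length so that $B$ is fixed. Then $k_\alpha$, $\omega^2$ and $g$ are of order $\varepsilon$, while $R_f\sim\varepsilon^{-1/2}$, $N_b\sim\varepsilon^{-1}$ and $N_f\sim\varepsilon^{-3/2}$. We shall show that

$$\Sigma=k_fN_h+\omega^2m_fN_a+O(\varepsilon^2).\tag{S6}$$

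*Static term.* The exact potential $W_\varepsilon=gn_b$ solves

$$GW_\varepsilon+n(\mu-\varepsilon\mu s^2-W_\varepsilon)-n(\mu-\varepsilon\mu)=A(1-s^2).$$

Since $G>\chi$, the solution is smooth in $(\varepsilon,s^2)$, with a simple zero at $s=1$. Thus $W_\varepsilon=W(1+O(\varepsilon))$ uniformly. Differentiating Eq. 3 gives $(G-\chi)\partial_zW=-k_bz/g$. As $P_{bf}=-\chi/[g(G-\chi)]$, we obtain

$$\varrho=\partial_zD+O(\varepsilon),\qquad I=k_fN_h+O(\varepsilon^2).$$

*Uniform estimates.* The two limiting clouds are the Fermi gas alone and a single fluid of bosons with density $W/g$ and compressibility $1/[g_b-g^2\chi(\mu-W)]$. Each has $z$ as an eigenfunction. After a linear change of coordinates, their weights are comparable to power-law weights on a ball. For those weights there is a complete set of polynomial modes with frequencies tending to infinity [15]. Hence $Q$ is compact relative to $T$ for each limiting cloud.

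The actual coefficients are comparable to the limiting ones, so on odd functions

$$\omega^2Q(\psi)\le C\,T(\psi),\qquad\int_B\psi_b^2\le C\varepsilon\,T(\psi_b),\qquad\int_B\psi_f^2\le C\,T(\psi_f).\tag{S7}$$

The last bound follows from Hölder's inequality and the scale-invariant Sobolev inequality $\|\psi_f\|_6\le C\|\nabla\psi_f\|_2$ on $\{V<\mu/2\}$.

*Absence of resonances.* We claim that $(1-\omega^2\mathcal G)^{-1}$ is uniformly bounded. Otherwise, along some sequence $\varepsilon\to0$, there are $\psi\in\mathcal H'$ with $\Omega^2\mathcal G\psi=\psi$ and $T(\psi)=1$, where $\Omega/\omega_f$ tends to a point of the chosen compact set.

By (S7), the region $B$ contributes $O(\varepsilon)$ to $\Omega^2Q(\psi_f)$. The Bose-Fermi cross term of $\Omega^2Q$ is therefore $O(\varepsilon^{1/2})$. Now rescale each component to its own cloud. The bosonic coefficients converge uniformly in ratio. The ratio $n_f/n(\mu-V)$ is bounded above and below, and equals one outside a shrinking set.

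By compactness, a subsequence converges weakly in $T$ and strongly in $Q$. Its limit has $\Omega^2Q=1$, has zero momentum in each species, and solves the uncoupled equations. The limit of $\Omega$ is thus an internal frequency, a contradiction.

The spectral theorem now gives

$$\left|T\!\left(\psi^0,(1-\omega^2\mathcal G)^{-1}\psi^0\right)-T(\psi^0)\right|\le C\omega^2Q(\psi^0).\tag{S8}$$

*Bosonic part of $\psi^0$.* Equations (S3) and (S7) give $T(\psi_b^0)=O(\varepsilon)$, and hence $\omega^2Q(\psi_b^0)=O(\varepsilon)$.

*Fermionic part of $\psi^0$.* The maximizer $u$ in Eq. 4 satisfies $\int n_\infty\nabla u\cdot\nabla\eta=\int D\,\partial_z\eta$. It is odd, and harmonic outside $B$, so $u=O(r^{-2})$ and $\nabla u=O(r^{-3})$. Let $\zeta$ be a smooth function of $V/\mu$, equal to 1 below $1/4$ and to 0 above $1/2$. Put $\tilde\psi=-m_f\zeta u$. For every odd $\eta$,

$$\left|T(\tilde\psi,\eta)-\int\varrho\,\eta\right|\le C\varepsilon^{3/4}\,T(\eta)^{1/2}.\tag{S9}$$

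To see this, test the equation for $u$ with $\zeta\eta$. Three errors remain:

1. The difference $\varrho-\partial_zD$ is $O(\varepsilon)$ on $B$.
2. We have $|n_f-n_\infty|\le C\varepsilon(1+r^2)$, which gives $\|(n_f-n_\infty)\nabla\tilde\psi\|_2^2\le C\varepsilon^2R_f=O(\varepsilon^{3/2})$.
3. The terms containing $\nabla\zeta$ are at most $CR_f^{-3/2}\,T(\eta)^{1/2}$, by the decay of $u$ and Poincaré's inequality on $\{V<\mu/2\}$.

Let $\psi^1$ solve $T(\psi^1,\eta)=\int\varrho\eta$ without the momentum constraint. By (S9), $T(\psi^1-\tilde\psi)=O(\varepsilon^{3/2})$. Since $\int(1+r^2)|\nabla u|^2$ is finite,

$$T(\psi^1)=2\int\varrho\tilde\psi-T(\tilde\psi)+T(\psi^1-\tilde\psi)=m_fN_a+O(\varepsilon).$$

The function $\psi_f^0$ is the projection of $\psi^1$ on $\mathcal H'$, and

$$T(\psi^1-\psi_f^0)=\frac{m_f}{N_f}\left(\int\varrho z\right)^2=O(\varepsilon^{3/2}).$$

Thus $T(\psi_f^0)=m_fN_a+O(\varepsilon)$. Since $\int u^2$ is finite, $\omega^2Q(\tilde\psi)=O(\varepsilon)$, and (S7) gives $\omega^2Q(\psi_f^0)=O(\varepsilon)$.

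*Conclusion.* Inserting these estimates in (S4) and (S8) proves (S6). Because $\Sigma/K_b$ and $\Sigma/K_f$ are $O(\varepsilon)$, Eq. 5 follows from (S5).

Near $\omega_b$, Eq. 2 reduces to

$$M_b(\omega_b^2-\omega^2)=\Pi\left[1-\frac{\Pi}{M_f(\omega_f^2-\omega^2)}\right]^{-1}.$$

The bracket is $1+O(\varepsilon)$. The intermediate value theorem gives a root, and any root near $\omega_b$ satisfies the first formula of Eq. 6. Exchanging $b$ and $f$ gives the second.

**Bounds on the added mass**

We use the Hashin-Shtrikman method [16]. If $\sigma$ depends only on $s$ and vanishes outside $B$, then

$$\max_u\int\left(2\sigma\,\partial_zu-|\nabla u|^2\right)=\int\frac{d^3k}{(2\pi)^3}\frac{k_z^2}{k^2}|\hat\sigma|^2=L\int\sigma^2 .\tag{S10}$$

Indeed, $\hat\sigma$ depends only on $\sum_jR_j^2k_j^2$, where $R_j$ are the semi-axes of $B$. The angular average of $k_z^2/k^2$ in the variables $R_jk_j$ therefore factors out, and this average is $L$.

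For any constant $n_r>0$ and any function $\tau(s)$ supported in $B$, the integral in Eq. 4 equals

$$\int\Big\{2[D-(n_\infty-n_r)\tau]\,\partial_zu-n_r|\nabla u|^2+(n_\infty-n_r)\tau^2\Big\}-\int(n_\infty-n_r)\,|\nabla u-\tau\hat z|^2 .$$

Choose $\tau=LD/[(1-L)n_r+Ln_\infty]$. By (S10), the maximum of the first integral is then $\mathcal N(n_r)$. The second integral has a fixed sign when $n_r$ is an extreme value of $n_\infty$. Therefore

$$\mathcal N(\max n_\infty)\le N_a\le\mathcal N(\min n_\infty).$$

Since $W$ is monotonic, the extreme values are $n_0$ and $n_\infty(0)$, as stated with Eq. 8.

For Eq. 9, expand $D=\chi(\mu)W[1-(\nu-1)W/2\mu+\dots]$ and use $N_a\simeq L\int D^2/n_0$. A parabolic profile has $\int W^2/\int W=4W(0)/7$, and $d\simeq\nu W(0)/\mu$.

**Critical velocity**

We now set $v_b=0$ and $v_f=v>0$. Taking $U=0$ in Eq. 10 for the lower bound, and bounding its two terms separately for the upper bound, gives

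$$c_f\sqrt{1-\lambda}\le v_*\le c_f\sqrt{1-\lambda}+c_b .\tag{S11}$$

Hence $v_0\le v_c\le v_0+\max c_b$. Also, $v_c$ is at most the surface value of $c_f\sqrt{1-\lambda}$.

*Proof of (i).* We measure the energy in a frame whose velocity $U(\rho)$ depends on position:

$$e_U=e+\sum_\alpha(v_\alpha-U)\,\delta n_\alpha\,\partial_z\theta_\alpha .$$

Minimizing over $\partial_z\theta_\alpha$ shows that, at an interior point of $B$, this form is positive definite exactly when

$$|U|<c_b,\qquad(c_b^2-U^2)\left[c_f^2-(v-U)^2\right]>\lambda c_b^2c_f^2 .$$

The form is affine in $(v,U)$. It is positive definite at $(0,0)$, and semidefinite at $v=v_*$ with the maximizing $U$ of Eq. 10. By convexity, every $v<v_*$ admits a $U$ that makes it positive definite.

Let $v<v_c$. Near the surface of $B$, on both sides, we can take $U=0$, because then $|e_U-e|\le v\sqrt{m_fP_{ff}/n_f}\;e$ and $n_f/(m_fP_{ff})\ge c_f^2(1-\lambda)$. Farther out we take $U=v$, for which $e_U=e$. A finite partition of unity combines these choices into a smooth $U(\rho)$ with $e_U\ge\gamma e$ for some $\gamma>0$. Reversing the sign of $\theta$ shows that $e_U\le2e$.

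For $U=0$ the integral of $e_U$ is conserved. In general, (S1) and an integration by parts give

$$\frac d{dt}\int e_U=-\sum_\alpha\int\frac{n_\alpha}{m_\alpha}\,\partial_z\theta_\alpha\,\nabla\theta_\alpha\cdot\nabla U\le\|\nabla U\|_\infty E .$$

Thus $E(t)\le(2/\gamma)\exp(\|\nabla U\|_\infty t/\gamma)\,E(0)$.

*Proof of (ii).* Choose an interior point of $B$ where $v>v_*$, and freeze the coefficients there. A plane wave at angle $\vartheta$ to the axis has a phase velocity $c$ given by [11]

$$(c_b^2-c^2)\left[c_f^2-(c-v')^2\right]=\lambda c_b^2c_f^2,\qquad v'=v\cos\vartheta .$$

Since $\lambda>0$, we have $v_*<c_b+c_f$, and we can choose $\vartheta$ with $v_*<v'<c_b+c_f$. There is one simple root beyond each extreme zero of the left side. Any other real root would make both factors positive, which by Eq. 10 implies $v'\le v_*$. The remaining two roots are therefore complex. So the frozen problem has a solution $e^{i\mathbf k\cdot\mathbf r+\sigma t}$ with $k_z>0$ and $\sigma_r=\operatorname{Re}\sigma>0$.

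We localize this wave in the manner of Lax [17]. Replace $(\mathbf k,\sigma)$ by $(N\mathbf k,N\sigma)$, multiply by a smooth transverse envelope of width $N^{-1/2}$, and normalize the initial energy to one. The variation of the coefficients and the derivatives of the envelope produce a residual in (S1) of at most $CN^{1/2}e^{N\sigma_rt}$, in the norm $E^{1/2}$.

Let $\mathcal A$ be the largest amplification of this norm up to time $t$ at $q=Nk_z$. Duhamel's formula gives

$$e^{N\sigma_rt}\le\mathcal A\left(1+CN^{-1/2}e^{N\sigma_rt}\right).$$

At $t=\ln N/(2N\sigma_r)$ we obtain $\mathcal A^2\ge N/(1+C)^2$, which is (ii).

*Proof of Eq. 11.* For $n\propto h^\nu$ we have, in $B$,

$$\frac{dh}{dV}=-\frac{1-\kappa g/g_b}{1-\lambda},\qquad\frac d{dh}\left[m_fc_f^2(1-\lambda)\right]=\frac1\nu-\lambda .$$

Under the stated conditions, $c_f\sqrt{1-\lambda}$ is smallest at the surface, where $h=\mu-V_B$ and $c_b=0$. Equation 11 then follows from (S11).

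**Growth rates below the threshold**

Consider a mode $e^{i(qz-\omega t)}$ with $q>0$ and $\Gamma=\operatorname{Im}\omega>0$. Negative $q$ follows by complex conjugation. Put $w_b=\omega$ and $w_f=w=\omega-qv$. With integrals now taken over the cross-section, (S1) reads

$$T(\eta,\theta)=\sum_{\alpha,\alpha'}\int\bar\eta_\alpha\,w_\alpha P_{\alpha\alpha'}w_{\alpha'}\,\theta_{\alpha'} .\tag{S12}$$

*Proof of (iii).* Since $v<v_0$, there are a $\gamma>0$ and a disc larger than $B$ on which

$$v^2P_{ff}\le(1-\gamma)\,n_f/m_f .\tag{S13}$$

Let $\mathcal S$ be an annulus inside this disc and outside $B$. Let $\zeta(\rho)$ fall smoothly from 1 to 0 across the middle third of $\mathcal S$. A subscript $\zeta$ on $T$ or $Q$ means that this weight is inserted in the integral. Define

$$\Phi=\int\frac{n_f}{m_f}\bar\theta_f\,\nabla\zeta\cdot\nabla\theta_f,$$

$$J_{\rm in}=|\omega|^2Q_\zeta+T_\zeta-q^2v^2\int\zeta P_{ff}|\theta_f|^2,\qquad J_{\rm out}=|w|^2Q_{1-\zeta}+T_{1-\zeta}.$$

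Take $\eta=\zeta\theta$ in (S12), multiply by $\bar\omega$ and keep the imaginary part. Do the same with $\eta=(1-\zeta)\theta$ and $\bar w$. This gives

$$\Gamma(J_{\rm in}+\operatorname{Re}\Phi)=\operatorname{Re}\omega\,\operatorname{Im}\Phi,\qquad\Gamma(J_{\rm out}-\operatorname{Re}\Phi)=-\operatorname{Re}w\,\operatorname{Im}\Phi .$$

It follows that

$$\Gamma=\frac{qv\operatorname{Im}\Phi}{J_{\rm in}+J_{\rm out}},\qquad\frac{\operatorname{Re}w}{qv}=-\frac{J_{\rm out}-\operatorname{Re}\Phi}{J_{\rm in}+J_{\rm out}}.\tag{S14}$$

By (S13), $J_{\rm in}\ge\gamma T_\zeta$, so the denominators are at least $\gamma T(\theta)$. The Cauchy-Schwarz inequality gives $|\Phi|\le CT(\theta)/q$, and hence $|\operatorname{Re}w|\le qv+C$. For large $q$ the mode is therefore evanescent in $\mathcal S$:

$$\frac{q^2n_f}{m_f}-\chi\operatorname{Re}(w^2)\ge\frac\gamma2\,\frac{q^2n_f}{m_f}.$$

We now use an exponential weight [18]. Let $p=\exp[\sqrt{\gamma/8}\;q\operatorname{dist}(\rho,\partial\mathcal S)]-1$ in $\mathcal S$, and $p=0$ elsewhere. The real part of (S12) with $\eta=p^2\theta$ gives

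$$\frac\gamma2q^2\int n_fp^2|\theta_f|^2\le\int n_f|\nabla p|^2|\theta_f|^2\le\frac\gamma4q^2\int_{\mathcal S}n_f(p^2+1)|\theta_f|^2 .$$

Thus $\int n_fp^2|\theta_f|^2\le m_fT(\theta)/q^2$. The weight $p$ is exponentially large on the support of $\nabla\zeta$, so $|\Phi|\le Ce^{-\beta q}T(\theta)/q$. Equation (S14) then gives $\Gamma\le Ce^{-\beta q}$ for large $q$. For bounded $q$, (S14) already gives $\Gamma\le C$.

*Proof of (iv).* In the small-condensate limit $c_b^2=O(\varepsilon)$, so $v_c-v_0\to0$ by (S11). We now choose units in which the Fermi cloud is fixed. For $v$ below the common limit, $\gamma$ and $\mathcal S$ can be taken independent of $\varepsilon$. The constants in (iii) are then uniform.

With $\eta=\theta$, (S12) is a quadratic equation for $\omega$ with real coefficients. The product of its roots gives

$$|\omega|^2Q(\theta)=q^2v^2\int P_{ff}|\theta_f|^2-T(\theta).$$

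Since $Q(\theta)\ge\int\chi|\theta_f|^2$, both $|\omega|$ and $|w|$ are at most $Cq$.

Write $T_\alpha=T(\theta_\alpha)$, $Q_\alpha=\int P_{\alpha\alpha}|\theta_\alpha|^2$ and $X=\int P_{bf}\bar\theta_b\theta_f$. Testing (S12) with each component separately gives

$$T_b=\omega^2Q_b+\omega wX,\qquad T_f=w^2Q_f+\omega w\bar X .$$

Dividing by $\omega$ and $w$ respectively and taking imaginary parts,

$$\Gamma Q_b\le|w||X|,\qquad\Gamma\left(Q_f+T_f/|w|^2\right)\le|\omega||X| .$$

In particular $X\neq0$. The area of $B$ is $O(\varepsilon)$. Hölder's inequality and the two-dimensional embedding $H^1\subset L^4$ on a fixed disc therefore give

$$|X|^2\le Q_b\int_BP_{ff}|\theta_f|^2\le C\varepsilon^{1/2}Q_b\,(Q_f+T_f).$$

Multiplying the two bounds on $\Gamma$ yields $\Gamma^2\le C\varepsilon^{1/2}q^2(1+q^2)$. We use this for $q\le\beta^{-1}|\ln\varepsilon|$ and (iii) for larger $q$. Together they give $\Gamma\le C\varepsilon^{1/4}\ln^2\varepsilon$ for every mode.

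**Parameters of the lithium mixture**

We take from [1] the values $N_b=4\times10^4$, $a_b=70\,a_0$, $a_{bf}=40.8\,a_0$, $T_F=880$ nK, $k_F=4.6\times10^6\ {\rm m}^{-1}$ and the Bertsch parameter $\xi=0.38$. The bosonic trap frequencies are 550 Hz and 15.27 Hz.

These give $g/g_b=0.63$, $g\chi(\mu)=0.039$ and $\lambda\le0.025$. The Fermi chemical potential is $\mu/k_B=\sqrt\xi\,T_F\simeq540$ nK. The Thomas-Fermi formula for the condensate gives $V_B/k_B\simeq57$ nK. Hence $\varepsilon\simeq0.105$ and $d\simeq0.1$.

Applying Eq. 11 to the central cross-section, with $v_F=\sqrt{2k_BT_F/m_f}$,

$$\frac{v_c}{v_F}=\frac{\xi^{1/4}}{\sqrt3}\sqrt{1-\varepsilon}\,\sqrt{1-\lambda}\simeq0.453\times0.946\times0.988\simeq0.42 .$$
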